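\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hR}{{\mathbb R}^n_+}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\begin{document}

\title[Failure of Caccioppoli's inequalities near boundary]{A short proof that Caccioppoli's inequalities of Stokes and Navier-Stokes equations fail near boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Kang proved that the pressure-free Caccioppoli's inequalities of the non-stationary Stokes and Navier-Stokes equations fail near a no-slip boundary. We deduce their theorem from one elementary integral, applied to the classical oscillating boundary layer of Stokes. The same explicit smooth solutions serve for both systems. They tend to zero uniformly, while their gradients tend to infinity in $L^2$.
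\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$ and $B_r^+=\{x=(x',x_n)\in\R^n: |x|<r,\ x_n>0\}$, and put
$Q_1^+=B_1^+\times(0,1)$ and $Q^+_{1/2}=B^+_{1/2}\times(\frac34,1)$.
This note concerns the non-stationary Stokes equations
\begin{equation}\label{SS}
u_t-\Delta u+\nabla p=0,\qquad \dv u=0\quad\mbox{ in } Q_1^+,
\end{equation}
where the only boundary condition is
\begin{equation}\label{BC}
u=0\quad\mbox{ on } \Sigma:=\{|x|<1,\ x_n=0\}\times(0,1).
\end{equation}
Solutions of the heat equation that vanish on $\Sigma$ obey Caccioppoli's inequality
\begin{equation}\label{C-SS}
\norm{\nabla u}_{L^2(Q^+_{1/2})}\le c\norm{u}_{L^2(Q_1^+)}
\end{equation}
with $c$ independent of $u$, and it is natural to ask whether solutions of \eqref{SS}-\eqref{BC} do so too. For the Navier-Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+\nabla p=-\dv(u\otimes u),\qquad \dv u=0\quad\mbox{ in } Q_1^+
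\end{equation}
with \eqref{BC}, the corresponding inequality is
\begin{equation}\label{C-NS}
\norm{\nabla u}^2_{L^2(Q^+_{1/2})}\le c\left(\norm{u}^2_{L^2(Q_1^+)}+\norm{u}^3_{L^3(Q_1^+)}\right).
\end{equation}

The interior versions of \eqref{C-SS} and \eqref{C-NS} are true, the latter for suitable weak solutions (see \cite{J} and \cite{W}). Near boundary, Kang \cite{K} found a bounded Stokes flow with unbounded gradient, and Chang and Kang \cite[Theorem 1.1]{CK1} then disproved both inequalities. Their proof estimates the Poisson kernel of the Stokes equations to obtain a very weak solution with $\nabla u\notin L^2$. It then regularizes the boundary data, and it reaches the Navier-Stokes equations by a fixed point argument. In \cite{CK2} they constructed, for each $1<q<\infty$, a bounded very weak solution with $\nabla u\notin L^q$, with a separate proof for $q=2$ in an appendix.

The earlier work closest to ours uses shear flows, which solve both systems at once. Seregin and \v{S}ver\'ak \cite{SS} used them to simplify the example of \cite{K}. Their flows give $\nabla u\notin L^q$ for $q>3$ (see \cite[Remark 1.2]{CK2}). Chen, Liang and Tsai \cite[Section 6]{CLT} developed this construction for the Navier boundary condition, and observed in \cite[Remark 6.2]{CLT} that it also reproves the result of \cite{CK2} just quoted. Thus it is already known that shear flows can violate Caccioppoli's inequality. On that route one represents the flow by a heat kernel integral of a rough function of time and proves that its gradient is not in $L^2$; the tool for such lower bounds in \cite{CK2} and \cite{CLT} is an estimate in Besov spaces. Smooth counterexamples then come from regularization.

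Our purpose is to prove the theorem of Chang and Kang with no kernel, no singular solution and no approximation. We obtain it in the following form.

\begin{theo}\label{main}
Let $n\ge2$. There are $(u_k,p_k)\in C^\infty(\overline{\hR}\times\R)$, $k=2,3,\dots$, which solve both \eqref{SS} and \eqref{NS}, satisfy \eqref{BC}, and obey
\begin{equation}\label{main-est}
\norm{u_k}_{L^\infty(\hR\times\R)}\le 2k^{-\frac14},\qquad
\norm{\nabla u_k}^2_{L^2(Q^+_{1/2})}\ge c_n k^{\frac12},
\end{equation}
where $c_n>0$ depends only on $n$. In particular, the inequality \eqref{C-SS} for the Stokes equations and the inequality \eqref{C-NS} for the Navier-Stokes equations both fail: along this sequence their right-hand sides tend to zero and their left-hand sides tend to infinity.
\end{theo}

The mechanism is the following. A spatially constant pressure gradient can move the fluid back and forth along the wall with speed of order $1$ and frequency of order $k^2$. The velocity then drops to zero across a layer of thickness $1/k$. In this layer the gradient is of order $k$, so its square has integral of order $k$. The flow itself is classical: it is the solution of Stokes \cite{St} for an oscillating plate, viewed from the plate. The use of shear flows in boundary regularity is due to \cite{SS}. What we add is the observation that this one flow, at high frequency, proves the whole theorem.

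Like the flows of \cite{SS}, ours do not decay at spatial infinity, whereas the auxiliary solutions of \cite{CK1} are generated by compactly supported boundary data. This plays no role in the theorem, which is local.

Section 2 records the equation for shear flows, Section 3 contains the one estimate that we need, and Section 4 concludes the proof of Theorem \ref{main}. The Appendix is not used in that proof. It shows that the flows may be started from rest, and that superposing them gives a single bounded very weak solution whose gradient is not even in $L^1(Q^+_{1/2})$.

\section{Preliminaries}

We write $e_1=(1,0,\dots,0)$ and $B'_r=\{x'\in\R^{n-1}:|x'|<r\}$. Partial derivatives are denoted by $D_t$, $D_y$ and $D_{x_i}$. The following reduction is the one used in \cite{SS}.

\begin{lemm}\label{shear}
Let $I$ be an open interval, and let $U\in C^\infty([0,\infty)\times I)$ satisfy
\begin{equation}\label{profile}
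D_tU-D_y^2U=f(t),\qquad U(0,t)=0
\end{equation}
for some function $f$ of $t$ alone. Then $u=U(x_n,t)e_1$ and $p=-f(t)x_1$ solve both the Stokes and the Navier-Stokes equations in $\hR\times I$, and $u=0$ on $\{x_n=0\}$.
\end{lemm}

\begin{proof}
We have $u_t-\Delta u=f(t)e_1=-\nabla p$. Since $u$ does not depend on $x_1$, both $\dv u=D_{x_1}U$ and $\dv(u\otimes u)=D_{x_1}(U^2)e_1$ vanish. The boundary condition is $U(0,t)=0$.
\end{proof}

\section{An oscillating Stokes flow in a half-space}

For $k\ge2$, $y\ge0$ and $t\in\R$, let
\begin{equation}\label{Uk}
U_k(y,t)=\cos(2k^2t)-e^{-ky}\cos(2k^2t-ky).
\end{equation}

\begin{prop}\label{layer}
The function $U_k$ satisfies \eqref{profile} with $f(t)=-2k^2\sin(2k^2t)$, and
\begin{equation}\label{layer-est}
|U_k|\le2,\qquad \int_0^{\frac14}\int_{\frac34}^1|D_yU_k|^2\,dt\,dy\ge\frac{k}{32}.
\end{equation}
\end{prop}

\begin{proof}
It is clear that $U_k(0,t)=0$ and $|U_k|\le 2$. Put $\theta=2k^2t-ky$. The function $e^{-ky}\cos\theta$ is the real part of $e^{2ik^2t-(1+i)ky}$, which solves the heat equation because $(1+i)^2=2i$. This gives \eqref{profile}. Next, $D_yU_k=ke^{-ky}(\cos\theta-\sin\theta)$, and so
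\[
\int_{\frac34}^1|D_yU_k|^2\,dt
=k^2e^{-2ky}\int_{\frac34}^1(1-\sin2\theta)\,dt
\ge k^2e^{-2ky}\Big(\frac14-\frac1{2k^2}\Big)\ge\frac{k^2}{8}e^{-2ky}.
\]
The integral of the last expression over $0<y<\frac14$ is $\frac{k}{16}(1-e^{-k/2})\ge\frac{k}{32}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Set
\[
u_k(x,t)=k^{-\frac14}U_k(x_n,t)\,e_1,\qquad p_k(x,t)=2k^{\frac74}x_1\sin(2k^2t).
\]
By Lemma \ref{shear} and Proposition \ref{layer}, these smooth functions satisfy \eqref{SS}, \eqref{NS} and \eqref{BC}, and $|u_k|\le2k^{-1/4}$. Hence the right-hand sides of \eqref{C-SS} and \eqref{C-NS} tend to zero as $k\to\infty$. Since $B^+_{1/2}$ contains $B'_{1/4}\times(0,\frac14)$, the estimate \eqref{layer-est} gives
\[
\norm{\nabla u_k}^2_{L^2(Q^+_{1/2})}
\ge k^{-\frac12}\,|B'_{1/4}|\int_0^{\frac14}\int_{\frac34}^1|D_yU_k|^2\,dt\,dy
\ge\frac{|B'_{1/4}|}{32}\,k^{\frac12}\longrightarrow\infty .
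\]
This proves Theorem \ref{main}. \qed

\begin{rem}
The choice of cylinders is immaterial. For any bounded interval $I$ and any $h>0$, the same computation gives
\[
\int_0^h\int_I|D_yU_k|^2\,dt\,dy\ge\frac k2\Big(|I|-\frac1{2k^2}\Big)(1-e^{-2kh}).
\]
Thus $\norm{\nabla u_k}_{L^2}\to\infty$ on every half-cylinder centered on $\{x_n=0\}$.
\end{rem}

\appendix

\section{Zero initial data and a singular solution}

The construction in \cite{CK1} has two further features: its solutions start from rest, and it produces a single very weak solution with $\nabla u\notin L^2$. We show that both can be obtained from Stokes layers as well.

As in \cite{CK1} and \cite{CK2}, a bounded, weakly divergence free field $u$ on $\hR\times(0,\infty)$ is a \emph{very weak solution} of the Navier-Stokes equations with zero initial and boundary data if
\[
\int_0^\infty\int_{\hR}\big(u\cdot(\Phi_t+\Delta\Phi)+(u\otimes u):\nabla\Phi\big)\,dx\,dt=0
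\]
for all divergence free $\Phi\in C^2_c(\overline{\hR}\times[0,\infty))$ that vanish on $\{x_n=0\}$. For the Stokes equations the quadratic term is omitted. If $u=W(x_n,t)e_1$, integration in $x_1$ shows that $u$ is divergence free and that the quadratic term contributes nothing. For such fields the two notions therefore coincide, and they are preserved under weak-$*$ limits in $L^\infty$.

\subsection{Zero initial data}

\begin{lemm}\label{rest}
Let $U$ be as in Lemma \ref{shear} with $I=\R$, and let $|U|\le M$. There is a function $Z$ with $|Z|\le M$ and $|D_yZ|\le M(\pi t)^{-1/2}$ such that $U-Z$ is smooth and satisfies \eqref{profile} for $t>0$, is continuous up to $t=0$, and vanishes there. The field $(U-Z)(x_n,t)e_1$ is a very weak solution with zero initial and boundary data.
\end{lemm}

\begin{proof}
Let $Z(\cdot,t)$ be the convolution of the odd extension of $U(\cdot,0)$, which is continuous, with $\Gamma(y,t)=(4\pi t)^{-1/2}e^{-y^2/4t}$. Then $Z$ solves the heat equation, is odd in $y$, and attains its initial values continuously. The bounds follow from $\norm{\Gamma(\cdot,t)}_{L^1}=1$ and $\norm{D_y\Gamma(\cdot,t)}_{L^1}=(\pi t)^{-1/2}$. For the last assertion, apply Lemma \ref{shear}, integrate by parts over $t>\delta$, and let $\delta\to0$.
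\end{proof}

Applied to $k^{-1/4}U_k$, the lemma changes $u_k$ by at most $2k^{-1/4}$, and it changes $\nabla u_k$ on $Q^+_{1/2}$ by at most the same amount. The odd extension of $U_k(\cdot,0)$ lies in $W^{2,\infty}(\R)$, so the new velocities belong to $W^{2,1}_\infty(Q_1^+)$. Hence \eqref{C-SS} and \eqref{C-NS} also fail for regular flows starting from rest.

\subsection{A bounded solution with non-integrable gradient}

The next proposition covers all exponents $q\ge1$ with one solution, again without spatial decay. The case $q=1$ was posed as a question in \cite[Remark 1.3]{CK2}. The proof uses a complex Riesz product, a classical device from the theory of lacunary series (see \cite[Chapter V]{Z}).

\begin{prop}\label{single}
There is a bounded very weak solution $u$ of both the Stokes and the Navier-Stokes equations in $\hR\times(0,\infty)$, with zero initial and boundary data, such that $\nabla u\notin L^1(Q^+_{1/2})$.
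\end{prop}

\begin{proof}
For $N\ge2$ consider the real, even trigonometric polynomial
\[
g_N(t)=\operatorname{Im}\prod_{j=2}^N\Big(1+\frac{i}{j}\cos(2\cdot4^jt)\Big)=\sum_{m\in\mathbb Z}b_{m,N}\,e^{2imt}.
\]
We have $|g_N|\le\prod_{j\ge2}(1+j^{-2})^{1/2}\le2$, and hence $|b_{m,N}|\le2$. An integer has at most one representation as a finite sum $\sum_{j\ge2}\epsilon_j4^j$ with $\epsilon_j\in\{-1,0,1\}$. Expanding the product, we therefore find that $b_{0,N}=0$, and that for each $m$ the coefficient $b_{m,N}$ equals a fixed number $b_m$ for all large $N$. Moreover,
\[
b_m=0\ \mbox{ unless $16$ divides $m$},\qquad b_{4^j}=\frac1{2j}\quad(j\ge2).
\]

Put $\lambda_m=(1+i\operatorname{sgn}m)\sqrt{|m|}$, so that $\lambda_m^2=2im$, and let
\[
H_N(y,t)=\sum_m b_{m,N}\,e^{2imt-\lambda_my}.
\]
This is a real solution of the heat equation. It is periodic in $t$, equals $g_N$ at $y=0$, and tends to zero uniformly as $y\to\infty$. Thus $|H_N|$ attains its maximum over $y\ge0$, and the strong maximum principle gives $|H_N|\le2$. Consequently $V_N=g_N-H_N$ satisfies \eqref{profile} with $f=g_N'$, and $|V_N|\le4$.

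Let $Z_N$ be the function given by Lemma \ref{rest} for $V_N$. A subsequence of $V_N-Z_N$ converges weakly-$*$ in $L^\infty$ to some $W$, and $u=W(x_n,t)e_1$ is a bounded very weak solution with zero initial and boundary data. By dominated convergence, $D_yV_N$ converges locally uniformly in $\{y>0\}$ to
\[
G(y,t)=\sum_m b_m\lambda_m\,e^{2imt-\lambda_my}.
\]
For $t>\frac34$ we have $|D_yZ_N|\le4$, and so $|D_yW-G|\le4$ there. It remains to show that $G$ is not integrable on $(0,\frac14)\times(\frac34,1)$.

The function $G(y,\cdot)$ has period $\frac{\pi}{16}<\frac14$. Taking its Fourier coefficient with $m=4^j$, we get for every $j\ge2$
\[
\int_{\frac34}^1|G(y,t)|\,dt\ge\bigg|\int_{\frac34}^{\frac34+\frac{\pi}{16}}G(y,t)\,e^{-2i4^jt}\,dt\bigg|
=\frac{\pi\sqrt2}{32\,j}\,2^je^{-2^jy}.
\]
We use this bound on $2^{-j-1}<y<2^{-j}$ and sum over $j$ to obtain
\[
\int_0^{\frac14}\int_{\frac34}^1|G|\,dt\,dy\ge\frac{\pi\sqrt2}{32}\big(e^{-\frac12}-e^{-1}\big)\sum_{j\ge2}\frac1j=\infty.\qedhere
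\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{CK1} T. Chang and K. Kang, \emph{On Caccioppoli's inequalities of Stokes equations and Navier-Stokes equations near boundary}, J. Differential Equations \textbf{269} (2020); arXiv:1806.02516.

\bibitem{CK2} T. Chang and K. Kang, \emph{Local regularity near boundary for the Stokes and Navier-Stokes equations}, SIAM J. Math. Anal. \textbf{55} (2023); arXiv:2110.07162. Numbering refers to the arXiv version.

\bibitem{CLT} H. Chen, S. Liang and T.-P. Tsai, \emph{Poisson kernel and blow-up of the second derivatives near the boundary for Stokes equations with Navier boundary condition}, arXiv:2406.15995.

\bibitem{J} B. J. Jin, \emph{On the Caccioppoli inequality of the unsteady Stokes system}, Int. J. Numer. Anal. Model. Ser. B \textbf{4} (2013), 215--223.

\bibitem{K} K. Kang, \emph{Unbounded normal derivative for the Stokes system near boundary}, Math. Ann. \textbf{331} (2005), 87--109.

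\bibitem{SS} G. Seregin and V. \v{S}ver\'ak, \emph{On a bounded shear flow in half-space}, Zap. Nauchn. Sem. POMI \textbf{385} (2010), 200--205; J. Math. Sci. (N.Y.) \textbf{178} (2011), 353--356.

\bibitem{St} G. G. Stokes, \emph{On the effect of the internal friction of fluids on the motion of pendulums}, Trans. Cambridge Philos. Soc. \textbf{9} (1851), 8--106.

\bibitem{W} J. Wolf, \emph{On the local regularity of suitable weak solutions to the generalized Navier-Stokes equations}, Ann. Univ. Ferrara \textbf{61} (2015), 149--171.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
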